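\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Push}{\mathcal{P}}

\begin{document}

\title{On Open Books and Stein Surfaces in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every open book decomposition of a closed oriented 3-manifold embeds in the trivial open book of $S^5$. This answers a question of Kute, Pancholi and Pandit.
We show that, for suitable surfaces in $D^4$, the parity of the framings of curves is the only obstruction to realizing a mapping class by an isotopy.
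We also prove that a compact Stein surface is deformation equivalent to the intersection of a nonsingular algebraic surface with the unit ball of $\C^3$ if and only if its first Chern class vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we determine which open books of 3-manifolds can be cut out of the simplest open book of the 5-sphere. The \emph{trivial open book} of $S^5=\partial(D^4\times D^2)$ has binding $S^3\times\{0\}$, page $D^4$ and identity monodromy. An open book of a 3-manifold $M$ \emph{embeds} in it if it is the pullback of the trivial open book under a smooth embedding $M\to S^5$ transverse to the binding and to the pages.

Embeddings of open books were used by Etnyre and Lekili \cite{EL} and by Pancholi, Pandit and Saha \cite{PPS}, with $S^3$-bundles over $S^2$ as targets. The usual method is to place the page in a 4-manifold so that all of its mapping classes extend. For most surfaces this cannot be done in $D^4$, see Lawande and Saha \cite{LS}. In \cite{KPP}, Kute, Pancholi and Pandit showed that every closed orientable 3-manifold has \emph{some} planar open book which embeds in the trivial open book of $S^5$. They asked whether \emph{every} open book does \cite[Question 6.1]{KPP}. In Section \ref{realization}, we answer this question.

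\begin{theorem}\label{main}
Every open book decomposition of a closed connected oriented 3-manifold embeds in the trivial open book of $S^5$. The image of the binding can be taken to be a split union of unknots, Hopf links and at most one trefoil.
\end{theorem}

No stabilization is needed, and there is no restriction on the genus or on the number of binding components.

Our approach has a parallel in a theorem on Legendrian graphs. In \cite{OP}, O'Donnol and Pavelescu asked when all cycles of a graph can be \emph{trivial unknots}, that is, Legendrian unknots with $tb=-1$. They found a parity obstruction, and they showed that it is the only one by building graphs with many trivial unknots. A similar picture holds for the curves on a page. Parity becomes a quadratic form $q$, and it confines the mapping classes realized by isotopies in $D^4$ to a subgroup $\Mod(\Sigma,q)$, defined in Section \ref{parity}. In the other direction, every trivial unknot provides an isotopy. We show that parity is again the only obstruction.

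\begin{theorem}\label{extension}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and let $q$ be a quadratic form on $H_1(\Sigma;\Z/2)$. There is a proper embedding $f:\Sigma\to D^4$ such that $f\circ\phi$ is isotopic to $f$ relative to the boundary if and only if $\phi\in\Mod(\Sigma,q)$.
\end{theorem}

Every monodromy lies in some $\Mod(\Sigma,q)$, so Theorem \ref{main} follows by letting the embedding of the page depend on the monodromy. The closest earlier results concern closed unknotted surfaces in $S^4$. Montesinos \cite{Mo}, for the torus, and Hirose \cite{Hi}, in general, showed that a mapping class of such a surface extends over $S^4$ exactly when it preserves the Rokhlin form. That form has Arf invariant zero. Here we must also treat forms of Arf invariant one and, more seriously, forms which are nonzero on boundary components.

In Section \ref{stein}, we turn to the holomorphic version of the problem, where the rotation number takes the place of parity. Every Stein surface embeds properly in $\C^4$ (see \cite{EG}), while the first Chern class obstructs embedding in $\C^3$ (see \cite{Fo}). Using a theorem of Portilla Cuadrado and Salter \cite{PS}, we show that for compact domains, up to deformation, there is no other obstruction.

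\begin{theorem}\label{hyper}
A connected Stein domain $W$ of complex dimension two is deformation equivalent to the intersection of the unit ball of $\C^3$ with a nonsingular algebraic surface transverse to the unit sphere if and only if $c_1(W)=0$.
\end{theorem}

\section{Background}\label{background}

\subsection{Open Books and Mapping Classes}
Unless it is called closed, a \emph{surface} is compact, connected and oriented, and has nonempty boundary. A \emph{curve} is a simple closed curve. Two curves are \emph{dual} if they meet transversally in one point, and a regular neighborhood of their union is then a \emph{handle}. Until Section \ref{stein}, homology has $\Z/2$ coefficients. Every class in $H_1(\Sigma)$ is represented by a curve.

We write $\Mod(\Sigma)$ for the mapping class group of $\Sigma$ relative to the boundary, and $\tau_c$ for the Dehn twist along $c$. We will use the following observation, see Putman \cite{Pu}. If a group acts on a graph, transitively on the vertices, and each generator keeps a base vertex in its own component, then the graph is connected. We also need two standard facts, see \cite[Chapter 4]{FM}.

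\begin{enumerate}
\item[(M1)] The group $\Mod(\Sigma)$ is generated by Dehn twists. If $a$ is a nonseparating curve, twists along curves meeting $a$ at most once suffice. Hence any two nonseparating curves are joined by a sequence of curves in which consecutive terms are dual.
\item[(M2)] Let $\Sigma$ be obtained from $\Sigma_1$ by removing an open disk with boundary $c$. The map $\Mod(\Sigma)\to\Mod(\Sigma_1)$ is onto. Modulo the central element $\tau_c$, its kernel consists of the point pushing maps $\Push(\gamma)$, $\gamma\in\pi_1(\Sigma_1)$. If $\gamma$ is a simple loop, then $\Push(\gamma)=\tau_{\gamma'}\tau_{\gamma''}^{-1}$, where $\gamma'$ and $\gamma''$ bound an annular neighborhood of $\gamma$ containing the disk.
\end{enumerate}

The open book $(\Sigma,\phi)$ is the union of the mapping torus $\Sigma\times[0,1]/(x,1)\sim(\phi(x),0)$ and $\partial\Sigma\times D^2$. For proper embeddings $f,f':\Sigma\to D^4$, we write $f\simeq f'$ if they are isotopic through proper embeddings which agree on $\partial\Sigma$. When $f$ and $f'$ agree near $\partial\Sigma$, uniqueness of collars lets us take the isotopy to be constant near $\partial \Sigma$. The next lemma is the usual way to embed an open book, see \cite{EL,PPS}.

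\begin{lemma}\label{spin}
If $f:\Sigma\to D^4$ is a proper embedding and $f\circ\phi\simeq f$, then $(\Sigma,\phi)$ embeds in the trivial open book of $S^5$, with binding $f(\partial\Sigma)$.
\end{lemma}

\begin{proof}
Let $f_t$ be an isotopy from $f$ to $f\circ\phi$ which is constant near $\partial\Sigma$ and near $t=0,1$. Map the mapping torus to $D^4\times S^1$ by $(x,t)\mapsto(f_t(x),e^{2\pi it})$, and map $\partial\Sigma\times D^2$ to $S^3\times D^2$ by $f\times\mathrm{id}$.
\end{proof}

\subsection{Legendrian Graphs and Framings}
A \emph{quadratic form} on $\Sigma$ is a function $q:H_1(\Sigma)\to\Z/2$ with
$$q(u+v)=q(u)+q(v)+u\cdot v.$$
A class or a curve is \emph{even} or \emph{odd} according to the value of $q$. Two quadratic forms differ by a linear function. On a closed surface, adding the function $u\mapsto z\cdot u$ to $q$ changes the Arf invariant by $q(z)$.

For a curve $c$ on a surface $S\subset S^3$, the \emph{framing} $\fr(c)$ is the linking number of $c$ with its normal push-off. Reducing the Seifert form modulo 2 gives a quadratic form $q_S$ with $q_S(c)\equiv\fr(c)$.

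If $S$ is the ribbon of a Legendrian graph, tangent to the contact planes along the graph, then the framing of a cycle is its Thurston-Bennequin number in the sense of \cite{OP}. A trivial unknot is therefore the core of a Hopf band in $S$. The parity obstruction of \cite{OP} says that the sum of $tb$ over the seven cycles of a Legendrian $K_4$ is even. These cycles are the nonzero elements of $(\Z/2)^3$, and the obstruction expresses the fact that $q_S$ has degree at most two. The form $q_S$ makes sense for any surface in $S^3$ and allows Hopf bands of both signs.

\section{Parity and extendable mapping classes}\label{parity}

Given a surface $S\subset S^3$, choose $\rho:S\to[0,1)$ having $\partial S$ as its regular zero set, and let $f_S(x)=(1-\rho(x))x\in D^4$. Up to $\simeq$, this does not depend on $\rho$.

\begin{definition}
The \emph{extendable group} of $S$ is
$$E(S)=\{\phi\in\Mod(S): f_S\circ\phi\simeq f_S\}.$$
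\end{definition}

This is a subgroup of $\Mod(S)$, and it is unchanged by an isotopy of $S$ in $S^3$.

\subsection{The parity obstruction.}
Let $q$ be a quadratic form on $\Sigma$. Glue a connected surface to $\Sigma$ along the whole boundary to get a closed surface $\Sigma^+$. Then $H_1(\Sigma)$ injects into $H_1(\Sigma^+)$, and $q$ extends to a quadratic form $q^+$. Extend $\phi\in\Mod(\Sigma)$ by the identity, and define $z(\phi)\in H_1(\Sigma^+)$ by
$$q^+(\phi^{-1}u)+q^+(u)=z(\phi)\cdot u\qquad\text{for all }u\in H_1(\Sigma^+).$$
Direct computation gives
\begin{equation}\label{cocycle}
z(\phi\psi)=z(\phi)+\phi_*z(\psi),\qquad z(\tau_c)=(q(c)+1)[c].
\end{equation}
Since Dehn twists generate, $z(\phi)$ lies in $H_1(\Sigma)$ and depends only on $q$ and $\phi$. For the same reason $z$ is natural under inclusions of subsurfaces.

\begin{definition}
We set $\Mod(\Sigma,q)=\{\phi\in\Mod(\Sigma):z(\phi)=0\}$.
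\end{definition}

\begin{lemma}\label{index}
\begin{enumerate}
\item[]
\item The values of $z$ are exactly the even classes of $H_1(\Sigma)$. The index of $\Mod(\Sigma,q)$ in $\Mod(\Sigma)$ is the number of even classes.
\item Every $\phi\in\Mod(\Sigma)$ lies in $\Mod(\Sigma,q)$ for some $q$.
\item For every surface $S\subset S^3$ we have $E(S)\subset\Mod(S,q_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forms $q^+$ and $q^+\circ\phi^{-1}$ have the same Arf invariant, so $z(\phi)$ is even. If $c$ is an even curve, then $z(\tau_c)=[c]$. By \eqref{cocycle}, the fibers of $z$ are the left cosets of $\Mod(\Sigma,q)$.

(2) This is the existence of an invariant spin structure, see \cite{At}. Take any quadratic form $q_0$ on $\Sigma^+$. The function $u\mapsto q_0(\phi u)+q_0(u)$ is linear and vanishes on the kernel of $\phi_*+1$. It therefore equals $\lambda\circ(\phi_*+1)$ for some linear function $\lambda$. The form $q_0+\lambda$ is invariant under $\phi$, and we let $q$ be its restriction to $\Sigma$.

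(3) Let $\phi\in E(S)$. By isotopy extension, $\phi$ is induced by a diffeomorphism of $D^4$ which is the identity near $S^3$. Double the pair $(D^4,f_S(S))$ and extend this diffeomorphism by the identity. The double of $S$ carries the Rokhlin form \cite{Ro,FK}, a quadratic form preserved by all orientation preserving diffeomorphisms of the pair. It restricts to $q_S$ on $S$, so it can serve as $q^+$.
\end{proof}

\begin{definition}
A surface $S\subset S^3$ is \emph{maximal} if $E(S)=\Mod(S,q_S)$.
\end{definition}

By Lemma \ref{index}, $S$ is maximal as soon as the index of $E(S)$ is at most the number of even classes.

\subsection{Twists along unknots.}
All of our isotopies come from the next two lemmas. The case of a Hopf band is due to Hirose and Yasuhara \cite{HY}, and squares of twists appear in \cite{Mo,Hi}.

\begin{lemma}\label{sub}
If $S'\subset S$ is a subsurface, then extension by the identity takes $E(S')$ into $E(S)$.
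\end{lemma}

\begin{proof}
We may assume that $S'$ lies in the interior of $S$. Choose $\rho$ so that $S'=\{\rho\ge\frac12\}$ and $\frac12$ is a regular value. Then $f_S(S)$ meets the ball of radius $\frac12$ in a rescaled copy of $f_{S'}(S')$. An isotopy in this ball which is constant near the boundary extends to $S$.
\end{proof}

\begin{lemma}\label{twists}
Let $S\subset S^3$ be a surface.
\begin{enumerate}
\item If $c\subset S$ is an unknot with framing $\pm1$, then $\tau_c\in E(S)$.
\item If the boundary $c_1\cup\dots\cup c_n$ of a subsurface is an unlink, then $\tau_{c_1}^{\epsilon_1}\cdots\tau_{c_n}^{\epsilon_n}\in E(S)$ for all signs $\epsilon_i=\pm1$.
\item If $c\subset S$ is an unknot with framing $0$, then $\tau_c^2\in E(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_\theta(w_1,w_2)=(e^{i\theta}w_1,w_2)$ on $D^4\subset\C^2$. Suppose that each boundary component $c_i$ of a surface $S'\subset S^3$ is an orbit of $R_\theta$ or the fixed circle. Put $k_i=\pm1$ in the first case, according to the orientation of $c_i$, and $k_i=0$ in the second. Choose an isotopy $\psi_\theta$ of $S'$, supported in a collar, which starts at the identity and equals $R_{-\theta}$ on $\partial S'$. The embeddings $R_\theta\circ f_{S'}\circ\psi_\theta$ agree on the boundary, so $\psi_{2\pi}\in E(S')$. This mapping class is $\prod\tau_{c_i}^{k_i}$ or its inverse.

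For (1), let $S'$ be an annular neighborhood of $c$. Its boundary is a Hopf link, which we isotope to $\{w_1w_2=0\}$. For (2), isotope the unlink to a union of orbits $\{w_2=\text{constant}\}$. The orientations of these orbits can be prescribed freely. In both cases Lemma \ref{sub} finishes the proof. Part (3) is (2) for an annular neighborhood of $c$.
\end{proof}

\section{Realization of the parity preserving mapping classes}\label{realization}

In this section we construct a maximal surface for every quadratic form. We first treat planar surfaces by counting cosets, and then induct on the genus.

\begin{definition}
A \emph{model} is a surface $S\subset S^3$, with nonempty boundary, such that $(S^3,S)$ is a connected sum of pairs, taken at interior points of the surfaces, of the following \emph{pieces}:
\begin{enumerate}
\item disks,
\item Hopf bands,
\item standard closed tori,
\item at most one trefoil fiber surface.
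\end{enumerate}
If Hopf bands occur, we require that exactly one has framing $+1$, that the others have framing $-1$, and that no trefoil occurs.
\end{definition}

We picture the pieces in disjoint balls, attached to a round 2-sphere. The boundary of each ball meets $S$ in a curve, the \emph{neck} of the piece, which is an unknot with framing $0$. Adding a disk piece is the same as removing an open disk from $S$. The boundary of a model is a split union of unknots, Hopf links and at most one trefoil. Its odd components are those of the Hopf bands.

\begin{lemma}\label{forms}
Every pair $(\Sigma,q)$ is isomorphic to $(S,q_S)$ for some model $S$.
\end{lemma}

\begin{proof}
The boundary classes of $\Sigma$ sum to zero and $q$ is linear on their span, so the number of odd boundary components is even. If there are none, $q$ descends to the closed surface obtained by capping off $\Sigma$ and has an Arf invariant there. Choose a model $S$ with the same genus and the same numbers of even and odd boundary components. Use a trefoil piece exactly when all boundary components are even and the Arf invariant is one.

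Identify $\Sigma$ with $S$, respecting the parities of the boundary components. Then $q+q_S$ is linear and vanishes on boundary classes, so it has the form $u\mapsto z\cdot u$. We may assume that $q_S(z)=0$. Indeed, if there is an odd boundary component we can add it to $z$, and otherwise $q_S(z)$ is the difference of two equal Arf invariants. If the curve $c$ represents $z$, then $q=q_S\circ\tau_c$.
\end{proof}

\begin{lemma}\label{disk}
If a model $S_1$ is maximal, then so is the model $S$ obtained by adding a disk piece.
\end{lemma}

\begin{proof}
Let $c$ be the new boundary component and let $N$ be the kernel of $\Mod(S)\to\Mod(S_1)$. The group $\pi_1(S_1)$ is generated by simple loops which are unknots with framing $0$ or $\pm1$. For these we take the necks, the boundary curves of the disks and Hopf bands, a meridian and a longitude of each torus, and the two Hopf cores of the trefoil fiber, each joined to the base point.

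Let $\gamma$ be one of these loops, with $\gamma'$ and $\gamma''$ as in (M2). If $\fr(\gamma)=\pm1$, then $\tau_{\gamma'}$ and $\tau_{\gamma''}$ lie in $E(S)$. If $\fr(\gamma)=0$, then $\gamma'\cup\gamma''\cup c$ is an unlink bounding a pair of pants, so $\tau_{\gamma'}\tau_{\gamma''}^{-1}\tau_c\in E(S)$. Also $\tau_c^2\in E(S)$. Since $\tau_c$ is central, $E(S)\cap N$ has index at most two in $N$.

Place the removed disk in a collar of $\partial S_1$. The complement of this collar is a copy of $S_1$ in $S$, so by Lemma \ref{sub} the image of $E(S)$ in $\Mod(S_1)$ contains $E(S_1)$. Thus the index of $E(S)$ is at most twice that of $E(S_1)$. On the other hand, $H_1(S)\to H_1(S_1)$ is two-to-one and preserves parity, so $S$ has twice as many even classes as $S_1$.
\end{proof}

\begin{proposition}\label{planar}
Every planar model is maximal.
\end{proposition}

\begin{proof}
A disk is maximal, and a Hopf band is maximal by Lemma \ref{twists}. By Lemma \ref{disk} and induction, it is enough to consider a model $S$ made of $k+1$ Hopf bands, $k\ge1$, assuming the result for $k$ Hopf bands. Let the first band have framing $+1$. Let the last band have boundary $p\cup p'$ and neck $c$. The side $S'$ of $c$ containing the other bands is a model with $k$ Hopf bands and one disk piece, so it is maximal. Write $E=E(S)$.

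\textit{Step 1} (set up the count).
Regard $S'$ as a disk with outer boundary $c$ and $2k$ holes. The holes are odd and form a basis of $H_1(S')$. So a class is even exactly when it is a sum of an even number of holes, and $S'$ has $2^{2k-1}$ even classes. Similarly $S$ has $2^{2k}$.

Let $F=\pi_1(S',*)$ with $*\in c$, and join $*$ to $p$ by an arc outside $S'$. Capping off $p$ turns $S$ into $S'$ with a collar attached. By (M2), modulo $\tau_p$ every element of $\Mod(S)$ has the form $\psi\Push(\gamma)$ with $\psi\in\Mod(S')$ and $\gamma\in F$. Moreover $\psi\Push(\gamma)\psi^{-1}=\Push(\psi\gamma)$. The twist $\tau_p$ is central and lies in $E$, so it acts trivially on the set $\Omega$ of right cosets of $E$ in $\Mod(S)$. Let
$$O=\{E\psi:\psi\in\Mod(S')\}\subset\Omega.$$
Then $\Omega=O\cdot\Push(F)$, and $|O|\le2^{2k-1}$ by Lemma \ref{sub}. It suffices to show that $O$ is invariant under a subgroup of index two in $F$, for then $|\Omega|\le 2^{2k}$.

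\textit{Step 2} (find extendable twists).
Call an embedded loop $\gamma\subset S'$ based at $*$ a \emph{lasso}. Let $\gamma^p$ be the curve obtained by sliding $\gamma$ along the chosen arc and across $p$. Then $\Push(\gamma)=(\tau_{\gamma^p}\tau_\gamma^{-1})^{\pm1}$, and these two twists commute. Let $x$ be a hole of the first band and let $y$ be a hole of another band of $S'$.

\medskip
Claim:
\begin{enumerate}
\item If a lasso $\gamma$ encloses only $x$, then $\tau_{\gamma^p}^2\in E$.
\item If a lasso $\gamma$ encloses exactly $x$ and $y$, then $\tau_{\gamma^p}\in E$.
\end{enumerate}
\medskip

First suppose that $\gamma$ meets each neck inside $S'$ at most twice. Then $\gamma^p$ meets each neck of $S$ at most twice. It is a connected sum of cores of Hopf bands, one for each hole that it encloses. So it is an unknot, with framing $1-1=0$ in case (1) and $1-1-1=-1$ in case (2). Lemma \ref{twists} applies.

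In general, let $I$ be the set of holes enclosed by $\gamma$. Write $\gamma=\psi(\gamma_0)$, where $\psi\in\Mod(S')$ and $\gamma_0$ meets each neck inside $S'$ at most twice. Since $S'$ is planar, $z$ is a homomorphism on $\Mod(S')$, and we view its values as sets of holes of even size. The twist along the neck of the first band has as its value the two holes of that band, exactly one of which is in $I$. Let $\nu$ be this twist or the identity, chosen so that $z(\psi\nu^{-1})$ contains an even number of holes of $I$. It then also contains an even number of the other holes.

These two sets of holes are represented by even curves disjoint from $\gamma_0$. Let $s$ be the product of the twists along these curves. Then $s$ fixes $\gamma_0$, and $e=\psi s\nu^{-1}$ satisfies $z(e)=0$. As $S'$ is maximal, $e\in E$. Now $\gamma=e(\nu\gamma_0)$, and $\nu\gamma_0$ still meets each neck at most twice. So $\tau_{\gamma^p}$ is conjugate by $e$ to a twist already treated. This proves the claim.

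\textit{Step 3} (generate a subgroup of index two).
If $\gamma$ is as in (2) and $\psi\in\Mod(S')$, then $\psi\gamma$ is also as in (2), and
$$E\psi\,\Push(\gamma)=E\,\Push(\psi\gamma)\,\psi=E\,\tau_{\psi\gamma}^{\mp1}\psi\in O.$$
Thus the finite set $O$ is invariant under $\Push(\gamma)$. In the same way it is invariant under $\Push(\gamma)^2$ for $\gamma$ as in (1). It is also invariant under $\Push(\gamma)$ if $\gamma$ encloses all the holes of $S'$, since then $\gamma^p$ is parallel to $p'$.

Take standard free generators $x_1,x_2,y_1,\dots,y_{2k-2}$ of $F$, whose product in this order is the outer boundary, with $x_1$ and $x_2$ enclosing the holes of the first band. Let $F_0\subset F$ be the stabilizer of $O$. It contains $x_1^2$ and $x_2^2$. The subgroup of words of even length is generated by the elements $x_1w$ and $wx_1^{-1}$, where $w$ runs over the generators. We check that these lie in $F_0$.

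If $k=1$, then $x_1x_2\in F_0$, and so $x_2x_1^{-1}=x_2^2(x_1x_2)^{-1}\in F_0$.

If $k\ge2$, then $x_1y_j$, $x_2y_j$ and $x_1x_2y_jx_2^{-1}$ are represented by lassos as in (2). The last one is the image of $x_1x_2$ under the half twist exchanging $x_2$ and $y_j$ in the subdisk spanned by $x_1,x_2,y_j$. Hence $F_0$ contains, in turn,
\begin{align*}
x_2x_1^{-1}&=(x_2y_j)(x_1y_j)^{-1},\\
x_1x_2&=(x_2x_1^{-1})^{-1}x_2^2,\\
y_jx_1^{-1}&=(x_1x_2)^{-1}(x_1x_2y_jx_2^{-1})(x_2x_1^{-1}).
\end{align*}
In both cases $F_0$ has index at most two.
\end{proof}

Next, let $S$ be a model with a torus piece. On this torus fix a meridian $a$, and a curve $d$ dual to $a$ of slope $\pm1$. The curve $a$ is an unknot with framing $0$. The curve $d$ is an unknot with framing $+1$ or $-1$, and we may choose the sign. For $u\in\{a,d\}$, let $S_u$ be the complement of an open annular neighborhood of $u$. Then $S_a$ is the model in which the torus is replaced by two disk pieces. In $S_d$ the torus is replaced by a Hopf band. If $S$ has no trefoil piece, we choose the sign so that $S_d$ is a model.

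\begin{lemma}\label{cut}
Let $u\in\{a,d\}$ and suppose that $S_u$ is maximal.
\begin{enumerate}
\item Every $\phi\in\Mod(S,q_S)$ which preserves the oriented curve $u$ lies in $E(S)$.
\item Any two curves dual to $u$ and of equal parity lie in the same orbit of $E(S)$.
\item If $u=a$ and every even nonseparating curve lies in the $E(S)$-orbit of $a$, then $S$ is maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $\phi$ is the extension of some $\phi_0\in\Mod(S_u)$. By naturality, $z(\phi_0)$ lies in the kernel of $H_1(S_u)\to H_1(S)$. This kernel is generated by the sum of the two new boundary components, which is homologous to the neck $c$ of the torus. Since $c$ is even, \eqref{cocycle} shows that $z(\phi_0)=0$ or $z(\tau_c\phi_0)=0$. So $\phi$ or $\tau_c\phi$ lies in $E(S)$. Finally $\tau_c\in E(S)$ by Lemma \ref{twists}(2), because $c$ is an unknot bounding a subsurface of $S$.

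(2) Let $v$ and $v'$ be the two curves. There is $\psi\in\Mod(S)$ which preserves the oriented curve $u$ and takes $v$ to $v'$. By the definition of $z$, we have $z(\psi)\cdot u=z(\psi)\cdot v'=0$. Hence $z(\psi)$ is represented by an even curve $w$ outside the handle spanned by $u$ and $v'$. Then $z(\tau_w\psi)=0$, and $\tau_w\psi$ lies in $E(S)$ by (1). It takes $v$ to $v'$.

(3) Let $\phi\in\Mod(S,q_S)$. The curve $\phi(a)$ is even, so after composing with an element of $E(S)$ we may assume that $\phi(a)=a$. The element $\tau_d\tau_a^2\tau_d$ of $E(S)$ takes $a$ to itself with the opposite orientation. So we may assume that $\phi$ preserves the orientation of $a$, and (1) applies.
\end{proof}

For models with a trefoil piece we will only be able to cut along even curves. The following lemma makes up for this.

\begin{lemma}\label{connected}
Let $\Sigma$ have genus $g\ge2$ and at most one boundary component, and let $q$ be a quadratic form on $\Sigma$. The graph whose vertices are the isotopy classes of even nonseparating curves, with edges joining dual curves, is connected.
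\end{lemma}

\begin{proof}
The statement for a closed surface implies the statement for the same genus and one boundary component. Indeed, an edge in the closed surface lifts to an edge. Two lifts of one vertex are joined by a sequence of curves in which consecutive terms $v,v'$ cobound a pair of pants with $\partial\Sigma$. There is a curve $w$ dual to both $v$ and $v'$. One of $w$ and $\tau_v(w)$ is even, and it is adjacent to both. So we may assume that $\Sigma$ is closed.

Let $g=2$. The quotient by the hyperelliptic involution is a sphere with six marked points. Nonseparating curves correspond to arcs joining two distinct marked points, and arcs which meet only in one common endpoint give dual curves. Let $e_{ij}$ be the homology class given by an arc from $i$ to $j$. For distinct $i,j,l$ we have $e_{il}=e_{ij}+e_{jl}$ and $e_{ij}\cdot e_{jl}=1$. Hence
$$q(e_{il})+1=(q(e_{ij})+1)+(q(e_{jl})+1).$$
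So the marked points split into two sets, say $\{1,\dots,k\}$ and $\{k+1,\dots,6\}$, and the even curves correspond to the arcs joining the two sets. The group of mapping classes preserving each set is transitive on these arcs. It is generated by the standard half twists $\sigma_i$, $i\ne k$, together with $\sigma_k^2$. Each generator takes the standard arc from $k$ to $k+1$ to itself or to an arc meeting it only in one endpoint. Thus the graph is connected.

Let $g\ge3$. Any two handles in $\Sigma$ are joined by a sequence of handles in which consecutive terms are disjoint. To see this, take as base vertex the handle spanned by the first two curves in the chain of Humphries generators. Only the twist along the third curve moves it, and the handle and its image both miss the last handle of the chain.

By induction, the even nonseparating curves of the complement of a handle $T$ lie in one component of the graph, and every vertex arises in this way. It remains to compare disjoint handles $T$ and $T'$. Choose dual curves $v,v'$ outside $T\cup T'$. Every handle contains an odd curve. If $v$ is odd, replace it by its band sum with an odd curve of $T'$. If $v'$ is odd, replace it by its band sum with an odd curve of $T$. The bands can be chosen disjoint from each other and from the other curves and handle. We obtain dual even curves, nonseparating in the complements of $T$ and $T'$ respectively.
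\end{proof}

\begin{theorem}\label{models}
Every model is maximal.
\end{theorem}

\begin{proof}
First let $S$ have no trefoil piece. We induct on the genus, starting from Proposition \ref{planar}. By induction $S_a$ and $S_d$ are maximal. Let $\mathcal C$ be the union of the $E(S)$-orbits of $a$ and $d$. We show that every curve dual to $a$ or to $d$ lies in $\mathcal C$. By Lemma \ref{cut}(2), it is enough to find one example of each parity that occurs.

The curve $b=\tau_d(a)$ lies in $\mathcal C$, is even, and is dual to both $a$ and $d$. The curve $d$ is odd and dual to $a$. This leaves the odd curves dual to $d$. Suppose that there is an odd curve outside the torus piece. Take its band sum with $b$, along an arc missing $a\cup d$. The result is odd and dual to both $a$ and $d$, and it lies in $\mathcal C$ because it is dual to $a$. Suppose instead that all curves outside the torus piece are even. A curve dual to $d$ has class $a+w$ or $a+d+w$, with $w$ carried outside the piece, and so it is even.

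It follows that $\mathcal C$ is closed under passing to dual curves. By (M1), it contains all nonseparating curves. Since $E(S)$ preserves parity, the even ones form the orbit of $a$. By Lemma \ref{cut}(3), $S$ is maximal.

Now let $S$ have a trefoil piece. We again induct on the genus, and by Lemma \ref{disk} we may assume that there are no disk pieces. In genus one, $\Mod(S)$ is generated by the twists along two Hopf cores, so $E(S)=\Mod(S)$. In higher genus, $S_a$ is maximal by induction. By Lemma \ref{cut}(2), every even curve dual to $a$ lies in the orbit of $b$, which is the orbit of $a$. By Lemma \ref{connected}, this orbit contains all even nonseparating curves. Lemma \ref{cut}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{extension} and \ref{main}]
Given $(\Sigma,q)$, identify it with a model $S$ by Lemma \ref{forms} and take $f=f_S$. Theorem \ref{models} then gives Theorem \ref{extension}. Given an open book $(\Sigma,\phi)$, choose $q$ with $\phi\in\Mod(\Sigma,q)$ by Lemma \ref{index}(2). Then $f\circ\phi\simeq f$, and Lemma \ref{spin} embeds the open book with binding $\partial S$.
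\end{proof}

In \cite{KPP}, the \emph{embedding genus} of $M$ is defined as the least genus of an open book of $M$ with connected binding which embeds in the trivial open book of $S^5$.

\begin{corollary}
The embedding genus of a closed connected oriented 3-manifold is the least genus of an open book with connected binding.
\end{corollary}

\begin{remark}
A knotted binding cannot always be avoided. The monodromy of the trefoil permutes the three nonzero classes of its fiber cyclically, so the only form it preserves has Arf invariant one. A page in $D^4$ bounded by an unknot can be capped off with a disk to give a closed surface in $S^4$, and the Rokhlin form of such a surface has Arf invariant zero \cite{Ro,FK}.
\end{remark}

\section{Stein surfaces in $\C^3$}\label{stein}

In this section homology has integer coefficients. A \emph{trivialization} of a surface $P$ is a trivialization of its tangent bundle, and it gives each curve a winding number. On the ribbon of a Legendrian graph in the standard contact $\mathbb R^3$, the winding number of a cycle with respect to the trivialization of the contact planes is its rotation number. The winding number plus one, reduced modulo 2, defines a quadratic form \cite{Jo}. So a trivialization refines the parity used above.

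We will use the following results.

\begin{enumerate}
\item[(S1)] An ordered list $v=(v_1,\dots,v_m)$ of homologically nontrivial curves on a surface $P$ determines a Stein domain $W(P;v)$, up to deformation. It is the total space of the Lefschetz fibration over the disk with fiber $P$ and vanishing cycles $v$. Every connected Stein domain of complex dimension two arises in this way. The deformation class is unchanged by \emph{stabilization}, which attaches a band to $P$ and adds a vanishing cycle running once over the band. If a holomorphic Lefschetz fibration over the disk has fiber $P$ and vanishing cycles $v$, and its horizontal boundary is defined by a strictly plurisubharmonic function, then rounding the corners of its total space gives $W(P;v)$. See \cite{LP,AO,GP,LVW}.

\item[(S2)] Fix a trivialization of $P$. The space $W(P;v)$ is homotopy equivalent to $P$ with 2-cells attached along the $v_i$. Its first Chern class is represented by the cocycle whose value on the $i$th cell is the winding number of $v_i$. See \cite{Go,EO}.

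\item[(S3)] On a surface of genus at least two with connected boundary, two trivializations are related by a diffeomorphism, up to homotopy, if and only if their quadratic forms have the same Arf invariant. See \cite{Ka}.

\item[(S4)] Consider an isolated plane curve singularity which is not of type $A$ or $D$ and whose Milnor fiber has sufficiently large genus. Trivialize the Milnor fiber by the Hamiltonian vector field. Then a nonseparating curve is a vanishing cycle if and only if its winding number is zero. See \cite{PS}.
\end{enumerate}

We apply (S4) to $x^n+y^3$, with $n$ large and prime to 3. Its Milnor fiber $P_n$ has genus $n-1$ and connected boundary. Let
$$Q(x,y)=x^n+y^3+ax+by,$$
where $a$ and $b$ are chosen so that $Q$ has nondegenerate critical points with distinct critical values.

Over a compact set of values, the fibers of $Q$ are nonsingular and transverse to the round spheres outside a large ball. Indeed, where this fails $xQ_x$ and $yQ_y$ are nonnegative multiples of one complex number, so
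$$\tfrac1n|xQ_x|+\tfrac13|yQ_y|=\left|\tfrac1nxQ_x+\tfrac13yQ_y\right|.$$
When $Q$ is bounded, the right side grows at most linearly, while the left side grows like $|x|^n+|y|^3$.

By weighted rescaling, $Q$ is a morsification of $x^n+y^3$. So a regular fiber $Q^{-1}(s_0)$, cut off by a large ball, is $P_n$. The vanishing cycles of the singularity form one orbit of the monodromy group, and this group is generated by the loops in the set of regular values of $Q$, see \cite{AGV}. Thus (S4) says that every nonseparating curve on $P_n$ with winding number zero is the vanishing cycle of $Q$ along some path from $s_0$ to a critical value. The path may cross itself.

\begin{proof}[Proof of Theorem \ref{hyper}]
The differential of a defining polynomial trivializes the normal bundle of a nonsingular surface in $\C^3$, so the condition $c_1=0$ is necessary. Conversely, let $W=W(P;v)$ and suppose that $c_1(W)=0$.

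\textit{Step 1} (make the fiber a Milnor fiber).
By (S2), we can change a trivialization of $P$ by a class in $H^1(P)$ so that every $v_i$ has winding number zero. When we stabilize, we extend the trivialization over the new band so that the new vanishing cycle also has winding number zero. Stabilize until $\partial P$ is connected.

Taking the boundary sum with a chain of two or of four plumbed Hopf bands is a sequence of stabilizations. It raises the genus by one or by two, and in either case it changes the Arf invariant. We can therefore reach any large genus with either Arf invariant. By (S3), we may assume that $P=P_n$ with its Hamiltonian trivialization. The vanishing cycles are homologically nontrivial and $\partial P$ is connected, so they are nonseparating. Hence each $v_i$ is the vanishing cycle of $Q$ along a path $\gamma_i$ from $s_0$ to a critical value $s_i$.

\textit{Step 2} (realize the paths by a polynomial).
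This step follows Rudolph's realization of quasipositive braids by algebraic functions \cite{Ru1}. Let $K\subset\C$ consist of $m$ radial segments starting at $0$, in the cyclic order given by the list $v$, each ending on the boundary of a small closed disk $D_i$. Define a continuous function on $K$ as follows. It maps the $i$th segment along $\gamma_i$, stopping just before $s_i$. It maps $D_i$ by a complex affine map onto a small disk centered at $s_i$. By Mergelyan's theorem, this function is a uniform limit of polynomials.

By Rouch\'e's theorem, a close approximation takes a critical value of $Q$ at exactly $m$ points of $K$, one in each $D_i$, and has nonzero derivative there. The same holds on the closure of a thin Jordan domain containing $K$, which we take with real analytic boundary. Compose with a Riemann map of this domain, and approximate on the closed unit disk by a polynomial $h$. After adding a small constant, no critical value of $h$ is a critical value of $Q$. Then
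$$X=\{(x,y,t)\in\C^3: Q(x,y)=h(t)\}$$
is nonsingular. Over the unit disk, the projection $t$ is the pullback of $Q$ under $h$. It is a Lefschetz fibration with vanishing cycles $v_1,\dots,v_m$.

Put $\alpha=|t|^2$ and $r=|x|^2+|y|^2+|t|^2$. Choose $r_0>1$ so that, where $\alpha\le1$ and $r\ge r_0$, the fibers of $t$ on $X$ are nonsingular and $r$ has no critical points on them. By (S1), for $R>r_0$ the domain
$$V=X\cap\{\alpha\le1,\ r\le R\},$$
with its corners rounded, is deformation equivalent to $W$.

\textit{Step 3} (deform the domain to a ball).
Since $t$ has no critical points over the unit circle, there is $\eta\in(0,\frac12)$ such that
$$d\alpha+\kappa\,dr\ne0\quad\text{on }X\cap\{1-\eta\le\alpha\le1,\ r\le r_0\},\qquad 0\le\kappa\le\eta.$$
Take $R>r_0/\eta$ and a large integer $k$. For $0\le s\le1$, set
$$G_s=(1-s)\big(\alpha+r/R\big)+s\big(\alpha^k+(r/R)^k\big).$$
The domain $X\cap\{G_1\le1\}$ is $V$ with its corners rounded. Each $G_s$ is strictly plurisubharmonic near the level set $\{G_s=1\}$, and on this level set $\alpha\le1$ and $r\le R$.

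We check that this level set is transverse to $X$. Where $r\ge r_0$, the differential of $G_s$ is nonzero along the fibers of $t$. Where $r\le r_0$, we have $1=G_s\le\alpha+r/R$, so $\alpha\ge1-\eta>r/R$. It follows that
$$\frac{\partial G_s}{\partial r}\le\frac1R\,\frac{\partial G_s}{\partial\alpha}\le\eta\,\frac{\partial G_s}{\partial\alpha},$$
and $dG_s\ne0$ on $X$ by the choice of $\eta$.

So the sets $X\cap\{G_s\le1\}$ form a smooth family of Stein domains. A complex linear change of coordinates takes the ellipsoid $\{G_0\le1\}$ to the unit ball.
\end{proof}

In \cite{Ru2}, Rudolph realized many 3-manifolds as transverse intersections of complex surfaces in $\C^3$ with strictly pseudoconvex 5-spheres. For the round sphere we obtain a full characterization, which includes the contact structure.

\begin{corollary}
A closed connected contact 3-manifold is contactomorphic to the transverse intersection of an algebraic surface with the unit sphere of $\C^3$ if and only if it has a Stein filling with $c_1=0$.
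\end{corollary}

\begin{proof}
One direction follows from Theorem \ref{hyper} and Gray's theorem. For the other, add a small generic constant to a reduced defining polynomial. This makes the surface nonsingular and does not change the contact manifold up to contactomorphism. The part of the new surface in the ball is a Stein filling with $c_1=0$.
\end{proof}

\begin{remark}
Theorem \ref{hyper} allows the complex structure to be deformed. It does not assert that a given Stein surface with $c_1=0$ embeds holomorphically in $\C^3$.
\end{remark}

\end{document}
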